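\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathbb{B}}
\newcommand\cB{\overline{\mathbb{B}}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Scal{\mathcal{S}}
\newcommand\wt{\widetilde}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\bf\LARGE A short construction of complete foliations\\[1mm]
of the ball with a prescribed fibre}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Alarc\'on proved that any union $V$ of components of a fibre of a holomorphic
submersion $\B_n\to\C^q$ $(1\le q<n)$ is a union of leaves of a holomorphic
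submersion foliation of the ball $\B_n$ whose other leaves are complete.
We give a short proof of this theorem in its full form, with approximation,
jet interpolation, control of the zero fibre, and length estimates in
prescribed shells. The submersion is made small, and nonzero off $V$, on a
labyrinth of spherical caps given by an explicit formula. This single open
condition accounts for all the fibres at once. The argument carries over to
singular hypersurfaces and to Riemannian Stein manifolds.

\smallskip

\noindent{\bf Keywords}\hspace*{0.1cm}
holomorphic submersion, complete complex submanifold, foliation,
polynomial convexity, Stein manifold.

\smallskip

\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm}
32H02, 32E10, 32E30, 53C12.
}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

In 1977 Yang \cite{Yang} raised the problem of finding complex submanifolds of
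$\C^n$ that are bounded and yet {\em complete}, meaning that every divergent
path in them has infinite Euclidean length. Jones \cite{Jones} soon found such
discs, immersed in $\C^2$ and embedded in $\C^3$. Embedded hypersurfaces took
much longer. They were obtained by Alarc\'on and L\'opez \cite{AL} for $n=2$,
and by Globevnik \cite{Globevnik} for every $n\ge2$. Globevnik's examples are
level sets of a holomorphic function on the open unit ball $\B_n\subset\C^n$
that is unbounded on each divergent path of finite length.

In another direction, Forstneri\v c \cite{F03,F18} extended the classical
approximation and interpolation theorems on Stein manifolds to holomorphic
submersions. Alarc\'on brought the two subjects together in the following
result \cite[Theorem 1.1]{A}.

\begin{theorem}[Alarc\'on]\label{th:intro}
Let $1\le q<n$, and let $V\subset\B_n$ be a smooth closed complex submanifold
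of pure codimension $q$ lying in a fibre of some holomorphic submersion
$\B_n\to\C^q$. Then there is a holomorphic submersion $f\colon\B_n\to\C^q$
with these properties.
\begin{itemize}
\item[\rm (i)] $f$ vanishes on $V$, so $V$ is a union of components of
$f^{-1}(0)$.
\item[\rm (ii)] Each nonempty fibre $f^{-1}(c)$ with $c\ne0$ is complete.
\item[\rm (iii)] If $f^{-1}(0)\setminus V$ is nonempty, it is a smooth complete
closed complex submanifold of $\B_n$ of pure codimension $q$.
\end{itemize}
When $V$ is an entire fibre of the given submersion, one can also arrange that
$f^{-1}(0)=V$.
\end{theorem}

Thus, if $V$ is complete or empty, all leaves of the foliation defined by $f$
are complete. The main theorem of \cite{A}, which is Theorem 3.1 there, adds
approximation, jet interpolation, and lower bounds for lengths in prescribed
spherical shells. The purpose of this paper is to give a simpler proof of that
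theorem, in a slightly stronger form (Theorem \ref{th:main}). We know of no
earlier proof other than the one in \cite{A}. Of the later papers,
\cite{Awild} adapts the same construction to other ends, and \cite{AF24}
treats Stein manifolds without prescribing a fibre.

With small changes, our argument also gives the companion result
\cite[Theorem 1.4]{A} on hypersurfaces with singularities.

\begin{theorem}[Alarc\'on]\label{th:singular}
Every closed complex hypersurface $V\subset\B_n$ $(n\ge2)$ is the zero set of a
holomorphic function on $\B_n$ whose critical locus is the singular set of $V$
and whose other level sets are complete.
\end{theorem}

In Section \ref{sec:Stein} we observe that the proof of Theorem \ref{th:intro}
works on any Stein manifold with a Riemannian metric.

\medskip
\noindent{\bf Method of proof.}
Following Globevnik, one obtains completeness by keeping the fibres away from a
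{\em labyrinth}, that is, a compact set met by every short path across a given
shell. In \cite{A} the submersion is made large on some pieces of the labyrinth
and small on the others, and a separate family of open sets protects the rest
of the zero fibre. The resulting induction carries eight conditions, and its
step splits into two cases with different local models. The labyrinth comes
from \cite{AGL}, where it rests on a covering lemma for spheres proved by
induction on the dimension.

We make the submersion small on the whole labyrinth $L$. All that we ask of $f$
on $L$ is the inclusion
\begin{equation}\label{eq:idea}
	L\subset V\cup\{0<|f|<\lambda\}.
\end{equation}
It keeps both $\{|f|\ge\lambda\}$ and $f^{-1}(0)\setminus V$ away from $L$. It
is an open condition on $f$ once the $1$-jet along $V$ is fixed (Lemma
\ref{lem:open}), so it survives the passage to the limit. It is achieved by one
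formula, whose coframe is a positive multiple of $df$ (Lemma \ref{lem:step}).
We also build the labyrinth from scratch (Lemma \ref{lem:caps}). Its pieces are
solid spherical caps indexed by a cubic lattice in $\C^n$, so no covering lemma
on the sphere is needed. Their polynomial convexity follows from their being
disjoint, and one parameter makes the caps small and the paths long.

Several ideas are taken from earlier work. The use of Forstneri\v c's theorem,
and the device of leaving untouched the small pieces that meet $V$ while
translating or rescaling the map on the others, are Alarc\'on's \cite{A}.
Shifted lattices already appear in Globevnik's labyrinth \cite{Globevnik}. The
length count, with a bounded number of separated families placed on successive
spheres, is that of Alarc\'on, Globevnik, and L\'opez \cite{AGL}. Kallin's lemma
was applied to labyrinths by Alarc\'on and Forstneri\v c \cite{AF18}.

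Like \cite{A}, we rely on Forstneri\v c's theorem (Theorem \ref{th:F}), which
says nothing about lengths. This cannot be avoided, since the approximation,
interpolation, and zero fibre clauses of Theorem \ref{th:main} restate it for
the ball. Everything else in the proof of Theorem \ref{th:main} is elementary or
classical.

\section{Preliminaries}\label{sec:prelim}

A path $\gamma\colon[0,1]\to\C^n$ {\em crosses} $(r,R)$ if $|\gamma(0)|\le r$ and
$|\gamma(1)|\ge R$. A path $[0,1)\to X$ in a manifold $X$ is {\em divergent} if it
eventually leaves every compact subset of $X$. A map {\em vanishes to order
$s\in\N=\{1,2,\ldots\}$} on a set if its $s$-jet is zero at each point of the set.

We use two classical facts; see \cite[Chapter 1]{Stout}. First, a polynomially
convex compact set has arbitrarily small polynomially convex compact
neighborhoods. The same holds for $\Ocal(X)$-convex sets in a Stein manifold
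$X$. The second fact is a special case of Kallin's lemma \cite{Kallin}: if
$E,T\subset\C^n$ are polynomially convex compact sets, and some closed real
half-space contains $T$ and misses $E$, then $E\cup T$ is polynomially convex.

\subsection{Approximation of holomorphic submersions}

A {\em $q$-coframe} on a complex manifold is a $q$-tuple of continuous
$(1,0)$-forms that are linearly independent at each point.

\begin{theorem}[Forstneri\v c]\label{th:F}
Let $X$ be a Stein manifold, $1\le q<\dim X$, let $V\subset X$ be a closed complex
submanifold of pure codimension $q$, and let $K\subset X$ be compact and
$\Ocal(X)$-convex. Let $\phi\colon W\to\C^q$ be a holomorphic map on an open set
$W\supset K\cup V$ such that $\phi|_V=0$ and $d\phi$ extends to a $q$-coframe on $X$.
\begin{itemize}
\item[\rm (a)] For any $\epsilon>0$ and $s\in\N$ there is a holomorphic submersion
$f\colon X\to\C^q$ such that $|f-\phi|<\epsilon$ on $K$ and $f-\phi$ vanishes to
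order $s$ on $V$.
\item[\rm (b)] If $\phi$ extends to a continuous map $X\to\C^q$ with zero set $V$,
then $f$ in {\rm (a)} can be chosen with $f^{-1}(0)=V$.
\end{itemize}
\end{theorem}

Part (a) is contained in \cite[Theorem 2.5]{F03}. Part (b) is
\cite[Theorem 1.3]{F18}, where the approximation on $K$ is given by the proof and
is not repeated in the statement. That proof obtains $f$ as the limit of maps
$f_1=\phi,f_2,\ldots$ along an exhaustion $K_1\subset K_2\subset\cdots$ of $X$ which
may start at any $\Ocal(X)$-convex compact set $K_1\subset W$, and $f_{j+1}$ is as
close to $f_j$ on $K_j$ as one wishes. See conditions (a$_j$) and (b$_j$) in
\cite[\S2]{F18}, which are written out for hypersurfaces and then carried over to
submersions. Part (b) is used in this same form in \cite{A}. We need it only for
the clause $f^{-1}(0)=V$.

\subsection{A labyrinth of caps}

\begin{lemma}\label{lem:caps}
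Given $0<r<R$ and $\delta,\eta>0$, there are finitely many pairwise disjoint
compact sets in $R\B_n\setminus r\cB_n$, called {\em caps}, each of diameter less
than $\eta$, whose union $L$ has the following properties.
\begin{itemize}
\item[\rm (a)] $r\cB_n\cup L$ is polynomially convex.
\item[\rm (b)] Every path of length at most $\delta$ that crosses $(r,R)$ meets $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $\C^n$ with $\R^m$, $m=2n$, and put $M=(3m)^m$. For $N\in\N$ define
$\sigma>0$ by $(2MN+1)\sigma^2=R^2-r^2$. Fix $N$ so large that $2\sigma<\eta$ and
$N\sigma>2\delta$. The lattice $\Gamma=\frac{\sigma}{m}\Z^m$ consists of $M$ cosets
of $3\sigma\Z^m$. List them as $\Gamma_1,\Gamma_2,\ldots$, repeating with period
$M$, and put $\rho_k=(r^2+2k\sigma^2)^{1/2}$. The caps are the nonempty sets among
\[
	T_{k,p}=\{z\colon\ |z-p|^2+\rho_k^2-\sigma^2\le|z|^2\le\rho_k^2\},
	\qquad 1\le k\le MN,\quad p\in\Gamma_k .
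\]
On $T_{k,p}$ we have $|z-p|\le\sigma$ and $\rho_{k-1}<|z|\le\rho_k<R$. Hence the caps
are finite in number, are pairwise disjoint, lie in $R\B_n\setminus r\cB_n$, and
have diameter at most $2\sigma$.

(a) Since $|z|^2-|z-p|^2$ is an affine function of $z$, the cap $T_{k,p}$ is the
intersection of $\rho_k\cB_n$ with a closed half-space. In particular it is convex.
Add the caps to $r\cB_n$ one at a time, in nondecreasing order of $k$. When
$T_{k,p}$ is added, the set built so far lies in $\rho_k\cB_n$ and misses $T_{k,p}$,
so it misses the half-space. By Kallin's lemma the union stays polynomially convex.

(b) Let $\gamma$ cross $(r,R)$ and miss $L$. For $i=0,\ldots,N$ let $t_i$ be the
first time at which $|\gamma|=\rho_{iM}$. For $i\ge1$ choose $p\in\Gamma$ within
$\sigma/2$ of $\gamma(t_{i-1})$. Then $p\in\Gamma_k$ for some $k$ with
$(i-1)M<k\le iM$. The arc $\gamma([t_{i-1},t_i])$ contains a point $z$ with
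$|z|=\rho_k$, and $z\notin T_{k,p}$ means that $|z-p|>\sigma$. So each of these $N$
arcs is longer than $\sigma/2$, and $\gamma$ is longer than $N\sigma/2>\delta$.
\end{proof}

\section{Proof of Theorem \ref{th:intro}}\label{sec:proof}

We prove the following precise form of the theorem.

\begin{theorem}\label{th:main}
Let $1\le q<n$ and let $V\subset\B_n$ be a smooth closed complex submanifold of
pure codimension $q$. Let $h\colon U\to\C^q$ be a holomorphic submersion on an open
set $V\subset U\subset\B_n$ such that $h|_V=0$ and $dh$ extends to a $q$-coframe on
$\B_n$. Let $0<r_1<R_1<r_2<R_2<\cdots$ tend to $1$, let $K\subset U\cap r_1\B_n$ be
compact and polynomially convex, let $s\in\N$, and let
$\epsilon,\delta_1,\delta_2,\ldots$ be positive numbers. Then there is a holomorphic
submersion $f\colon\B_n\to\C^q$ with these properties.
\begin{itemize}
\item[\rm (i)] $f-h$ vanishes to order $s$ on $V$.
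\item[\rm (ii)] $|f-h|<\epsilon$ on $K$.
\item[\rm (iii)] For every $j\in\N$, each path in $\B_n$ of length at most $\delta_j$
that crosses $(r_j,R_j)$ meets the set $V\cup\{0<|f|<1/j\}$.
\item[\rm (iv)] If $\sum_j\delta_j=\infty$, then a divergent path in $\B_n$ has infinite
length whenever it lies in $f^{-1}(0)\setminus V$, or in $\{|f|\ge\lambda\}$ for some
$\lambda>0$.
\end{itemize}
If moreover
\begin{equation}\label{eq:exact}
	\text{$h$ extends to a continuous map $\B_n\to\C^q$ with zero set $V$,}
\end{equation}
then $f$ can be chosen with $f^{-1}(0)=V$.
\end{theorem}

By (iii), a path crossing $(r_j,R_j)$ is longer than $\delta_j$ if it lies in
$f^{-1}(0)\setminus V$, and also if $|f|\ge\lambda$ on it and $j\ge1/\lambda$. So
Theorem \ref{th:main} contains \cite[Theorem 3.1]{A}, where the second estimate
requires the additional bound $|f|\le1/\lambda$ along the path.

Fix $V$, $h$, and $s$. Call a holomorphic map $g\colon\Omega\to\C^q$ on an open set
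$\Omega\subset\B_n$ {\em admissible} if $g-h$ vanishes to order $s$ on $V\cap\Omega$.
For such $g$ and $0<\lambda\le\infty$ put
\[
	G_\lambda(g)=\{z\in\Omega\colon\ z\in V\ \text{ or }\ 0<|g(z)|<\lambda\}.
\]
Let $\Scal$ be the set of admissible submersions $f\colon\B_n\to\C^q$. If
\eqref{eq:exact} holds, we require in addition that $f^{-1}(0)=V$ for $f\in\Scal$.

The first lemma says that \eqref{eq:idea} is an open condition.

\begin{lemma}\label{lem:open}
If $g$ is admissible on $\Omega$, then $G_\lambda(g)$ is open. Each compact subset of
$G_\lambda(g)$ lies in $G_\lambda(\wt g)$ for all admissible $\wt g$ that are uniformly
close enough to $g$ on $\Omega$.
\end{lemma}

\begin{proof}
Both assertions follow once we show that, if admissible maps $g_k$ tend to $g$
uniformly on $\Omega$ and $z_k\to a\in G_\lambda(g)$, then $z_k\in G_\lambda(g_k)$ for
large $k$. Since $g_k(z_k)\to g(a)$, this is clear if $a\notin V$, and for $a\in V$ we
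only have to exclude zeros $z_k\notin V$ of $g_k$. Near $a\in V$ the components of $h$
are part of a coordinate system, and $V=\{h=0\}$ there by dimension. The maps $g_k-h$
vanish on $V$ with their first derivatives, and for large $k$ they are uniformly
bounded near $a$. By the Cauchy estimates and Taylor's formula, $|g_k-h|\le C|h|^2$
on a neighborhood of $a$, with $C$ and the neighborhood independent of $k$. As
$h(z_k)\to0$, for large $k$ the equation $g_k(z_k)=0$ forces $h(z_k)=0$, that is,
$z_k\in V$.
\end{proof}

The second lemma achieves \eqref{eq:idea} in one shell.

\begin{lemma}\label{lem:step}
Let $f\in\Scal$, $0<r<R<1$, and $\delta,\lambda,\epsilon>0$. There are $\wt f\in\Scal$
and a compact set $L\subset R\B_n$ such that $|\wt f-f|<\epsilon$ on $r\cB_n$,
$L\subset G_\lambda(\wt f)$, and $L$ meets every path of length at most $\delta$ that
crosses $(r,R)$.
\end{lemma}

\begin{proof}
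The open set $G_\lambda(f)$ contains the compact set $V\cap R\cB_n$. Take $L$ from Lemma
\ref{lem:caps}, with $\eta$ so small that every cap meeting $V$ lies in $G_\lambda(f)$.
Let $L'$ be the union of the caps that miss $V$. Choose $w\in\C^q$ and then $t>0$ so that
\[
	0<t\,|f+w|<\lambda\quad\text{on }L'.
\]
Any $w$ of large enough norm will do, and if \eqref{eq:exact} holds we can and do take
$w=0$. Let $\chi\colon\B_n\to[0,1]$ be continuous, equal to $1$ near $L'$, and equal to
$0$ near the closed set $r\cB_n\cup V\cup(L\setminus L')$. Put
\[
	\phi=(1-\chi)f+\chi\, t\,(f+w),\qquad \theta=(1-\chi+t\chi)\,df .
\]
Then $\theta$ is a $q$-coframe on $\B_n$. On an open neighborhood $W$ of
$r\cB_n\cup V\cup L$ the map $\phi$ is holomorphic and admissible, $d\phi=\theta$, and
$L\subset G_\lambda(\phi|_W)$. If \eqref{eq:exact} holds, then $\phi$ is $f$ times a
positive function, so its zero set in $\B_n$ is $V$.

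By Lemma \ref{lem:caps}(a), $r\cB_n\cup L$ has a polynomially convex compact
neighborhood $K'\subset W$. By Theorem \ref{th:F}, $\phi$ is a uniform limit on $K'$ of
maps $\wt f\in\Scal$. If $\wt f$ is close enough to $\phi$, then $|\wt f-f|<\epsilon$ on
$r\cB_n$, and Lemma \ref{lem:open} on the interior of $K'$ gives
$L\subset G_\lambda(\wt f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $\epsilon_0=\epsilon/2$. Theorem \ref{th:F} gives $f_0\in\Scal$ with
$|f_0-h|<\epsilon_0$ on $K$. Given $f_{j-1}$ and $\epsilon_{j-1}$, apply Lemma
\ref{lem:step} to $f_{j-1}$ with $(r,R,\delta,\lambda)=(r_j,R_j,\delta_j,1/j)$. We get a
compact set $L_j$ and a map $f_j\in\Scal$ with $|f_j-f_{j-1}|<\epsilon_{j-1}/2$ on
$r_j\cB_n$. By Lemma \ref{lem:open} and the Cauchy estimates, we can choose
$0<\epsilon_j\le\epsilon_{j-1}/2$ so that every admissible $g\colon\B_n\to\C^q$ with
$|g-f_j|\le\epsilon_j$ on $r_{j+1}\B_n$ satisfies the following condition.
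\begin{itemize}
\item[$(*_j)$] $L_j\subset G_{1/j}(g)$, the map $g$ is submersive on $R_j\cB_n$, and
$R_j\cB_n\subset G_\infty(g)$ if \eqref{eq:exact} holds.
\end{itemize}
For $k>j\ge0$ we have $|f_k-f_{k-1}|<2^{j-k}\epsilon_j$ on $r_{j+1}\cB_n$. Hence the maps
$f_k$ converge locally uniformly to an admissible map $f$ on $\B_n$, and
$|f-f_j|\le\epsilon_j$ on $r_{j+1}\cB_n$ for all $j\ge0$. This gives (i) and (ii). It also
shows that $f$ satisfies $(*_j)$ for every $j\ge1$. So $f$ is a submersion, (iii) holds,
and under \eqref{eq:exact} $f$ has no zeros off $V$.

A path $\gamma$ as in (iv) misses $G_{1/j}(f)$ for all large $j$. For such $j$ with
$r_j>|\gamma(0)|$, consider the arc of $\gamma$ between the first times at which
$|\gamma|=r_j$ and $|\gamma|=R_j$. It is longer than $\delta_j$ by (iii), and these arcs
occupy disjoint time intervals. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro}]
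After a translation of $\C^q$, the given submersion $h\colon\B_n\to\C^q$ vanishes on $V$,
and \eqref{eq:exact} holds if $V$ is an entire fibre. Apply Theorem \ref{th:main} with
$U=\B_n$, $K=\varnothing$, and $\delta_j=1$. The set $f^{-1}(0)\setminus V$ is open in the
submanifold $f^{-1}(0)$. It is also closed in $\B_n$, being the complement of
$G_\infty(f)$. So both it and $V$ are unions of components of $f^{-1}(0)$. The
completeness assertions are Theorem \ref{th:main}(iv).
\end{proof}

\section{Proof of Theorem \ref{th:singular}}\label{sec:singular}

Now let $\Scal$ be the set of $f\in\Ocal(\B_n)$ that generate the ideal sheaf of $V$ and
have no critical points off $V$. The critical locus of such a function is the singular
set of $V$, and $\Scal\ne\varnothing$ by \cite[Corollary 1.2]{F18}. Theorem \ref{th:F} is
replaced by the following statement, which the proof of \cite[Theorem 1.1]{F18} gives
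through the same conditions (a$_j$) and (b$_j$). Let $K\subset\B_n$ be compact and
polynomially convex, and let $\phi\colon\B_n\to\C$ be continuous with zero set $V$.
Assume that, on a neighborhood of $K\cup V$, $\phi$ is holomorphic, generates the ideal
sheaf of $V$, and has no critical points off $V$. Then $\phi$ is a uniform limit on $K$
of functions in $\Scal$.

\begin{proof}[Proof of Theorem \ref{th:singular}]
For $f\in\Scal$ the set $G_\lambda(f)$ is just $\{|f|<\lambda\}$. So the proof of Lemma
\ref{lem:step} applies with $w=0$, and without Lemma \ref{lem:open}.

To repeat the induction we need one more fact. Let $f\in\Scal$ and $R<\rho<1$. We claim
that if $g\in\Ocal(\B_n)$ vanishes on $V$ and is close enough to $f$ on $\rho\B_n$, then on
$R\cB_n$ it generates the ideal sheaf of $V$ and has no critical points off $V$. Write
$g=(1+v)f$ with $v\in\Ocal(\B_n)$. Multiplication by $f$ maps $\Ocal(\rho\B_n)$
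bijectively onto the closed subspace of functions vanishing on $V$. By the open mapping
theorem, $v$ and $dv$ are therefore small on $R\cB_n$. Moreover, $|f|\le C|df|$ on
$R\cB_n$ for some $C$. This holds near $V$ by the \L ojasiewicz gradient inequality, and
elsewhere by compactness. Hence $|dg|\ge(1-|v|-C|dv|)\,|df|$ on $R\cB_n$, and the claim
follows.

The induction in the proof of Theorem \ref{th:main}, with $\delta_j=1$, now gives a limit
$f\in\Scal$ with $|f|<1/j$ on $L_j$ for all $j$. As in the proof of (iv) there, the level
sets $f^{-1}(c)$ with $c\ne0$ are complete.
\end{proof}

\section{Prescribing a fibre in a Riemannian Stein manifold}\label{sec:Stein}

In Section \ref{sec:proof} we used only that the caps are small, compact, and disjoint,
together with properties (a) and (b) in Lemma \ref{lem:caps}. None of this is lost on
intersecting with a closed complex submanifold.

\begin{theorem}\label{th:Stein}
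Theorem \ref{th:intro} holds with $\B_n$ replaced by any $n$-dimensional Stein manifold
$X$, and with completeness taken in any given Riemannian metric $\mathfrak g$ on $X$.
\end{theorem}

\begin{proof}
Embed $X$ as a closed complex submanifold of some $\C^d$. Put $r_j=j$ and
$R_j=j+\frac12$. By compactness there is $\delta_j$ such that every path in
$X\cap R_j\cB_d$ of Euclidean length greater than $\delta_j$ has $\mathfrak g$-length
greater than $1$. Repeat Section \ref{sec:proof} on $X$, using the intersections with $X$
of the balls and caps of $\C^d$. Lemma \ref{lem:open} is local. Theorem \ref{th:F} applies
because a polynomially convex compact set meets $X$ in an $\Ocal(X)$-convex set. Finally,
the arcs in the proof of Theorem \ref{th:main}(iv) lie in $X\cap R_j\cB_d$, so each has
$\mathfrak g$-length greater than $1$.
\end{proof}

For $V=\varnothing$ this is due to Alarc\'on and Forstneri\v c \cite{AF24}, who use such an
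embedding in the same way. By \cite[Corollary 2.4]{F03}, a smooth closed hypersurface
$V\subset X$ with trivial normal bundle lies in a level set of a noncritical holomorphic
function. Theorem \ref{th:Stein} then shows that the foliation in \cite[Theorem 5.1]{A} can
be chosen nonsingular.

\end{document}
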